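\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\title[The factorization property and continuous embeddings]{A short proof that the factorization property is inherited from QSIN groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{abstract}
The {\it factorization property} of a locally compact group $G$ asks that the two-sided regular representation of $G\times G$ extend to $\mr C^*(G)\otimes_{\min}\mr C^*(G)$. Wiersma proved that this property passes from a QSIN group to every locally compact group which embeds continuously into it. We give a short proof of this theorem, and of the weak containment behind it, in full generality. The proof rests on one elementary pointwise estimate. The same estimate also gives Wiersma's theorem on approximation by quotients.
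\end{abstract}

\maketitle

\section{Introduction}

Wassermann's 1976 proof that $\mr C^*(\mathbb F_2)$ is not exact uses the fact that the left and right regular representations of $\mathbb F_2$ combine to a representation of $\mr C^*(\mathbb F_2)\otimes_{\min}\mr C^*(\mathbb F_2)$ (see \cite{wassermann}). Kirchberg turned this fact into a definition in \cite{kirch}. For a locally compact group $G$, let $\beta_G=\lambda_G\cdot\rho_G$ be the representation of $G\times G$ on $\mr L^2(G)$ given by
$$\beta_G(s,t)f(x)=f(s^{-1}xt)\Delta_G(t)^{\frac12}.$$
One says that $G$ has the {\it factorization property} when $\beta_G$ extends to $\mr C^*(G)\otimes_{\min}\mr C^*(G)$.

The main theorem of Wiersma's paper \cite{wiersma} concerns a continuous injective homomorphism $\iota\colon H\to G$ from a locally compact group into a QSIN group. It asserts that $\beta_G\circ(\iota\times\iota)$ weakly contains $\beta_H$, so that $H$ has the factorization property whenever $G$ does. The proof in \cite{wiersma}, which is the only one known to us in this generality, transfers simple functions from $H$ to $G$. It needs a measure theoretic lemma to compute the limit of the resulting coefficients at each point of $H\times H$, and a separate covering argument to make the convergence uniform on compact sets.

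We keep Wiersma's way of transferring functions, by square roots of convolutions, but apply it to nonnegative continuous functions. Both steps can then be replaced by one observation: the Cauchy--Schwarz inequality is nearly an equality for nonnegative functions which are nearly constant. This gives a pointwise estimate on $G$ which is uniform on compact subsets of $H\times H$ from the outset, and it only remains to integrate.

Section \ref{Sec:background} fixes notation and recalls standard facts. The estimate and the main theorem are proved in Section \ref{Sec:subgroup}. Section \ref{Sec:residual} uses the estimate again to obtain the other permanence theorem of \cite{wiersma}, and with it the factorization property of residually amenably embeddable groups. No result of \cite{wiersma} is used, and no countability or unimodularity assumption is made. The results of that paper on inner amenable groups and on property (T) are not revisited.

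\section{Notation and Background}\label{Sec:background}

\subsection{Notation and conventions}

Groups are locally compact, and representations are unitary and strongly continuous. We write $m_G$ or $dx$ for a left Haar measure of $G$, $\Delta_G$ for the modular function, and $\mr C_c(G)_+$ for the nonnegative continuous functions of compact support. We regard $\mr L^1(G)$ as an ideal of the measure algebra $\mr M(G)$ and put $\tau_1(t)u=\delta_t*u*\delta_{t^{-1}}$. A continuous homomorphism $\iota\colon H\to G$ induces, by pushing measures forward, a contractive algebra homomorphism $\iota_*\colon\mr M(H)\to\mr M(G)$ which preserves total mass.

Powers of functions are always pointwise. For nonnegative $f\in\mr L^2(G)$ and nonnegative $u,v\in \mr L^1(G)$ we have
\begin{equation}\label{Eqn:squares}
\big(\beta_G(s,t)f\big)^2=\delta_s*f^2*\delta_{t^{-1}}
\qquad\text{and}\qquad
\big\|u^{\frac12}-v^{\frac12}\big\|_2^2\leq\|u-v\|_1.
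\end{equation}

\subsection{Weak containment}\label{Sec:weak}

A net of representations $\sigma_\alpha$ converges to $\pi$ in the {\it Fell topology} if, given a vector $\xi$, a compact set $C$ and $\epsilon>0$, the function $\langle\pi(\cdot)\xi,\xi\rangle$ is within $\epsilon$ on $C$ of a finite sum of functions $\langle\sigma_\alpha(\cdot)\eta,\eta\rangle$ for all large $\alpha$. For a constant net $\sigma$, this is the definition of $\pi$ being {\it weakly contained} in $\sigma$ (see \cite[Appendix F]{bhv}).

To show that representations $\sigma_\alpha$ of $H\times H$ converge to $\beta_H$, it is enough to find maps $\Phi_\alpha$, not necessarily additive, from $\mr C_c(H)_+$ to the space of $\sigma_\alpha$ such that
\begin{equation}\label{Eqn:goal}
\langle\sigma_\alpha(s,t)\Phi_\alpha f,\Phi_\alpha g\rangle\to\langle\beta_H(s,t)f,g\rangle
\quad\text{uniformly on compact sets}
\end{equation}
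for all $f,g\in\mr C_c(H)_+$. Indeed, the vectors $\xi=\sum_{j=0}^3 i^jf_j$ with $f_j\in\mr C_c(H)_+$ are dense in $\mr L^2(H)$, and for such $\xi$ we may take $\eta=\sum_{j=0}^3 i^j\Phi_\alpha f_j$.

Call a representation of $G\times G$ {\it min-continuous} if it extends to $\mr C^*(G)\otimes_{\min}\mr C^*(G)$ or, equivalently, if it is weakly contained in an outer tensor product $\pi_1\times\pi_2$ of representations of $G$. Min-continuity passes to direct sums and to weakly contained representations, hence to Fell limits. It is also preserved by composition with $\iota\times\iota$ for any continuous homomorphism $\iota\colon H\to G$, since this operation respects weak containment and outer tensor products.

\subsection{QSIN groups}

The group $G$ is {\it QSIN} if $\mr L^1(G)$ has a bounded approximate identity $\{v_i\}$ which is {\it quasi-central}, meaning that $\|\tau_1(t)v_i-v_i\|_1\to0$ uniformly for $t$ in compact sets. Discrete groups are QSIN, and so are amenable groups (see \cite{lr}). We use the same normalization of the approximate identity as \cite{wiersma}, where it is quoted from Stokke's paper. Its proof is included only for completeness.

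\begin{prop}[Stokke {\cite[Theorem 2.6]{stokke}}]\label{Prop:stokke}
A QSIN group $G$ has a quasi-central net $\{e_\alpha\}\subset\mr C_c(G)_+$ with $\|e_\alpha\|_1=1$ whose supports eventually lie in each neighbourhood of the identity.
\end{prop}

\begin{proof}
By density we may take the $v_i$ above in $\mr C_c(G)$. They converge weak* to $\delta_e$ in $\mr M(G)$, so along a subnet the $|v_i|$ converge weak* to a finite measure $\nu\geq\delta_e$. Fix $\epsilon>0$, a compact set $L\ni e$, and any open neighbourhood $U$ of $e$ small enough that $\nu(U\setminus\{e\})<\epsilon$. Choose $\varphi\in\mr C_c(G)$ with $0\leq\varphi\leq\varphi(e)=1$ and $L(\supp\varphi)L^{-1}\subset U$. Then $\psi(x)=\max_{t\in L}|\varphi(t^{-1}xt)-\varphi(x)|$ belongs to $\mr C_c(G)$, and $\psi\leq\chi_{U\setminus\{e\}}$. The functions $u_i=\varphi|v_i|$ are supported in $U$ and satisfy
$$\sup_{t\in L}\|\tau_1(t)u_i-u_i\|_1\leq\sup_{t\in L}\|\tau_1(t)v_i-v_i\|_1+\int_G\psi|v_i|\,dx\to\int_G\psi\,d\nu<\epsilon,$$
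while $\|u_i\|_1\to\int\varphi\,d\nu\geq1$. For $\alpha=(\epsilon,L,U)$, take $e_\alpha=u_i/\|u_i\|_1$ with $i$ large.
\end{proof}

\section{Hereditary properties}\label{Sec:subgroup}

By a {\it continuous embedding} we mean a continuous injective homomorphism, whose range need not be closed. Thom showed that the factorization property is not inherited along all continuous embeddings, contrary to a statement in \cite{kirch}, and recovered that statement under an asymptotic invariance condition on neighbourhoods of the identity (see \cite[Remark 3.1]{thom}). Ruan and Wiersma treated discrete groups embedded in amenable groups by means of the vectors $e_\alpha^{1/2}$ (see \cite[Theorem 3.2]{ruanw}). Wiersma obtained the general theorem from linear combinations of the vectors $(\iota_*(\chi_K)*e_\alpha)^{1/2}$ with $K\subset H$ compact. The maps $\Phi_\alpha$ and the estimate \eqref{Eqn:equivariant} below are taken from his proof, with $f^2$ in place of $\chi_K$. Near constancy on small sets is also used, for induced representations, in \cite[Section 3]{wiersma2}.

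The simplification comes from the following lemma. From now on we abbreviate $\beta_H(s,t)f$ to $f_{s,t}$. If $f$ has compact support and $(s,t)$ ranges over a compact set, then the supports of the $f_{s,t}$ lie in a single compact set.

\begin{lemma}\label{Lem:key}
Let $f,g\in\mr C_c(H)_+$, let $C\subset H\times H$ be compact, and let $K\subset H$ be a compact set containing the supports of $g$ and of all $f_{s,t}$ with $(s,t)\in C$. For every $\epsilon>0$ there is an open neighbourhood $V$ of the identity in $H$ such that
$$\left|\left(\int_S f_{s,t}^2\,d\mu\right)^{\frac12}\left(\int_S g^2\,d\mu\right)^{\frac12}-\int_S f_{s,t}\,g\,d\mu\right|\leq\epsilon\,\mu(S)$$
whenever $(s,t)\in C$ and $\mu$ is a finite positive Borel measure on a closed set $S\subset K$ with $S^{-1}S\subset V$.
\end{lemma}

\begin{proof}
The function $(s,t,h,k)\mapsto f_{s,t}(h)g(k)$ is uniformly continuous on the compact set $C\times K\times K$. So we can choose $V$ such that, for each $(s,t)$ and $S$ as above, the values of $F(h,k)=f_{s,t}(h)g(k)$ on $S\times S$ lie in some interval $[c,c+\epsilon]$ with $c\geq0$. The two terms being compared are $\|F\|_{\mr L^2(\mu\times\mu)}$ and $\int_SF(h,h)\,d\mu(h)$, and both lie between $c\,\mu(S)$ and $(c+\epsilon)\mu(S)$.
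\end{proof}

\begin{theorem}[Wiersma {\cite[Theorem 4.2]{wiersma}}]\label{Thm:main}
If $G$ is a QSIN group and $\iota\colon H\to G$ is a continuous embedding of a locally compact group $H$, then $\sigma=\beta_G\circ(\iota\times\iota)$ weakly contains $\beta_H$.
\end{theorem}

\begin{proof}
Take $\{e_\alpha\}$ as in Proposition \ref{Prop:stokke}. For $\varphi\in\mr L^1(H)$ let $T_\alpha\varphi=\iota_*(\varphi)*e_\alpha$, so that
$$T_\alpha\varphi(x)=\int_H\varphi(h)\,e_\alpha(\iota(h)^{-1}x)\,dh
\qquad\text{and}\qquad
\int_GT_\alpha\varphi\,dx=\int_H\varphi\,dh.$$
For $f\in\mr C_c(H)_+$ put $\Phi_\alpha f=(T_\alpha(f^2))^{\frac12}$, and note that $\|\Phi_\alpha f\|_2=\|f\|_2$. We verify \eqref{Eqn:goal}. Let $f,g,C,K$ be as in Lemma \ref{Lem:key}.

We first show that $\Phi_\alpha$ is nearly equivariant. By the identity in \eqref{Eqn:squares}, used in $G$ and then in $H$,
$$\big(\sigma(s,t)\Phi_\alpha f\big)^2=\delta_{\iota(s)}*\iota_*(f^2)*e_\alpha*\delta_{\iota(t)^{-1}}=\iota_*(f_{s,t}^2)*\tau_1(\iota(t))e_\alpha.$$
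Since $(\Phi_\alpha f_{s,t})^2=\iota_*(f_{s,t}^2)*e_\alpha$, the inequality in \eqref{Eqn:squares} gives
\begin{equation}\label{Eqn:equivariant}
\|\sigma(s,t)\Phi_\alpha f-\Phi_\alpha f_{s,t}\|_2^2\leq\|f\|_2^2\,\|\tau_1(\iota(t))e_\alpha-e_\alpha\|_1\to0
\end{equation}
uniformly for $(s,t)\in C$.

Next we show that $\Phi_\alpha$ nearly preserves inner products. Given $\epsilon>0$, take $V$ from Lemma \ref{Lem:key} and write $U_\alpha=\supp e_\alpha$. As $\iota$ is injective, the compact set $\iota(K^{-1}K\setminus V)$ misses the identity, and so it misses $U_\alpha U_\alpha^{-1}$ for all large $\alpha$. For such $\alpha$ and any $x\in G$, the set
$$S=\{h\in K:\iota(h)^{-1}x\in U_\alpha\}$$
satisfies $\iota(S^{-1}S)\subset U_\alpha U_\alpha^{-1}$, whence $S^{-1}S\subset V$. Applied to the measure $e_\alpha(\iota(h)^{-1}x)\,dh$ on $S$, the lemma reads
$$\big|(\Phi_\alpha f_{s,t})(x)\,(\Phi_\alpha g)(x)-T_\alpha(f_{s,t}\,g)(x)\big|\leq\epsilon\,T_\alpha\chi_K(x).$$
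Integrating over $G$, we obtain
\begin{equation}\label{Eqn:isometric}
\big|\langle\Phi_\alpha f_{s,t},\Phi_\alpha g\rangle-\langle f_{s,t},g\rangle\big|\leq\epsilon\,m_H(K)
\end{equation}
for all $(s,t)\in C$ and all large $\alpha$. Since $K$ does not depend on $\epsilon$, \eqref{Eqn:equivariant} and \eqref{Eqn:isometric} give \eqref{Eqn:goal} with $\sigma_\alpha=\sigma$.
\end{proof}

\begin{corollary}[{\cite[Corollary 4.3]{wiersma}}]\label{Cor:main}
The factorization property passes from a QSIN group $G$ to every locally compact group $H$ which has a continuous embedding $\iota\colon H\to G$.
\end{corollary}

\begin{proof}
If $\beta_G$ is min-continuous, then so is $\beta_G\circ(\iota\times\iota)$, and this representation weakly contains $\beta_H$.
\end{proof}

An amenable group is QSIN, and it has the factorization property because its C*-algebra is nuclear. The corollary therefore covers every group which embeds continuously into an amenable group, and in particular every maximally almost periodic group.

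\section{Residual properties}\label{Sec:residual}

The other permanence theorem of \cite{wiersma} approximates a group by its quotients. It is proved there by a separate argument, after two lemmas on the Haar measures of the normal subgroups and the modular functions of the quotients. It can also be viewed as a case of Fell's continuity of induction with varying subgroups (see \cite{fell}). We obtain it directly from Lemma \ref{Lem:key}, with cosets as the small sets. The map $\Phi_\alpha$ now takes $\mr L^2$-norms along cosets, a classical device which also underlies Herz's majorization principle (see \cite{herz}).

\begin{theorem}[Wiersma {\cite[Theorem 5.4 and Corollary 5.5]{wiersma}}]\label{Thm:residual}
Let $\{N_\alpha\}$ be a net of closed normal subgroups of a locally compact group $H$, with quotient maps $q_\alpha\colon H\to H/N_\alpha$. Suppose that for each compact set $L\subset H$ and each neighbourhood $V$ of the identity, $N_\alpha\cap L\subset V$ for all large $\alpha$. Then $\sigma_\alpha=\beta_{H/N_\alpha}\circ(q_\alpha\times q_\alpha)$ tends to $\beta_H$ in the Fell topology. In particular, $H$ has the factorization property if all the groups $H/N_\alpha$ do.
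\end{theorem}

\begin{proof}
For $\varphi\in\mr L^1(H)$ let $T_\alpha\varphi=(q_\alpha)_*(\varphi)$. With the usual normalization of Haar measures, Weil's integration formula identifies this measure with the function
$$T_\alpha\varphi(xN_\alpha)=\int_{N_\alpha}\varphi(xn)\,dn.$$
Put $\Phi_\alpha f=(T_\alpha(f^2))^{\frac12}$ for $f\in\mr C_c(H)_+$. Since $(q_\alpha)_*$ is a homomorphism, \eqref{Eqn:squares} gives $\sigma_\alpha(s,t)\Phi_\alpha f=\Phi_\alpha f_{s,t}$.

Let $f,g,C,K,\epsilon,V$ be as in Lemma \ref{Lem:key}. For all large $\alpha$ we have $N_\alpha\cap K^{-1}K\subset V$, and then every set $S=K\cap xN_\alpha$ satisfies $S^{-1}S\subset V$. Apply the lemma to the measure $\mu(E)=m_{N_\alpha}(x^{-1}E)$ on $S$ and integrate over $H/N_\alpha$. This yields \eqref{Eqn:isometric}, and hence \eqref{Eqn:goal}. The last assertion follows from the permanence properties of min-continuity recalled in Section \ref{Sec:weak}.
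\end{proof}

Following \cite{wiersma}, a group is {\it residually amenably embeddable} if its points are separated by continuous homomorphisms into amenable locally compact groups.

\begin{corollary}[{\cite[Corollary 5.6]{wiersma}}]
Every residually amenably embeddable group $H$ has the factorization property.
\end{corollary}

\begin{proof}
Consider the kernels $N$ of continuous homomorphisms from $H$ into amenable groups. Finite products of amenable groups are amenable, so these kernels are directed by reverse inclusion. If $L$ is compact and $V$ is an open neighbourhood of the identity, then the compact sets $N\cap(L\setminus V)$ have empty intersection and are therefore eventually empty. Each $H/N$ has the factorization property by Corollary \ref{Cor:main}, so Theorem \ref{Thm:residual} applies.
\end{proof}

\end{document}
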